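\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}[Proposition]{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PI}{P$_{\rm I}$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Transseries of the tronqu\'ees: a short proof]{A short proof of the transseries representation of the tronqu\'ee solutions of \PI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Costin, Costin and Huang that every tronqu\'ee solution of \PI\ is a convergent, Borel summed transseries with one free parameter. The Borel transforms are estimated from one inequality for the polynomials $(p+k)^2-1$. A given solution is then identified with a summed transseries by matching one value at a finite point and applying the maximum principle. The representation holds uniformly up to the Stokes and antistokes lines, although no singularity in the Borel plane is analyzed.
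\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation \PI\ and its pole-free sectors}

The first Painlev\'e equation
\begin{equation}\label{p1}
y''=6y^2+z
\end{equation}
is preserved by the maps $y(z)\mapsto\omega^2y(\omega z)$ with $\omega^5=1$. A neighborhood of infinity splits accordingly into five sectors of opening $2\pi/5$. Boutroux \cite{Boutroux} discovered the \emph{tronqu\'ee} solutions, which have no distant poles in two adjacent sectors, and the \emph{tritronqu\'ees}, which have none in four. By symmetry it is enough to consider the tronqu\'ees with
\begin{equation}\label{tronq}
y(z)=i\sqrt{z/6}\,(1+o(1)),\qquad z\to\infty,\quad -\tfrac{3\pi}{5}<\arg z<\tfrac{\pi}{5}.
\end{equation}

All these solutions have the same asymptotic power series. Costin, Costin and Huang \cite[Theorem 2]{CCH} represent each of them by a convergent series of exponentially small corrections to the Borel sum of that power series. Their theorem is the subject of this paper.

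\section{Main results}

\subsection{Overview}

Theorem \ref{main} below contains all of \cite[Theorem 2]{CCH}. In \cite{CCH} that theorem is deduced from known asymptotics of \PI\ and from Costin's general theory of rank one systems \cite{imrn,duke}. In that theory one describes all locally integrable solutions of a convolution equation on the Stokes line, where the Borel transforms have infinitely many singularities. A given solution is then recognized through its inverse Laplace transform.

The present proof never solves an equation on the singular rays of the Borel plane. It has three steps.
\begin{enumerate}
\item Away from those rays, a scalar contraction and an induction on $k$ bound all the Borel transforms (\S\ref{borel}).
\item Rouch\'e's theorem selects the summed transseries that agrees with a given solution at one real point. By the maximum principle the two coincide (\S\ref{ident}). No rate of decay of the given solution is needed.
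\item Step (2), applied to the Borel sum of the power series itself, gives uniformity up to the Stokes line (\S\ref{uniform}).
\end{enumerate}
We use only basic analysis and the textbook properties of the Laplace transform listed in \S\ref{facts}. Other approaches, and the sources of the ideas used, are discussed in \S\ref{refs}.

\subsection{The transseries representation}

We keep the normalization of \cite{invent,CCH}. The substitution
\[
z=24^{-1}30^{4/5}e^{-\pi i/5}x^{4/5},\qquad y=i\sqrt{z/6}\,\bigl(1-\tfrac4{25}x^{-2}+h(x)\bigr)
\]
turns \eqref{p1} into
\begin{equation}\label{eqh}
h''+\frac{h'}{x}-h=\frac{h^2}{2}+\frac{a}{x^4},\qquad a=\frac{392}{625},
\end{equation}
and \eqref{tronq} into the condition $h=o(1)$ for $|\arg x|<\pi/2$. We regard $x$ as a point of the Riemann surface of the logarithm. If $h(x)$ solves \eqref{eqh}, so do $h(xe^{\pm i\pi})$.

\begin{Proposition}\label{formal}
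There are unique series $\tilde h_0\in x^{-1}\CC[[x^{-1}]]$ and $\tilde h_k\in x^{-k/2}\CC[[x^{-1}]]$, $k\ge1$, with $\tilde h_1=x^{-1/2}+\cdots$, such that
\begin{equation}\label{trans}
\tilde h_0+\sum_{k\ge1}C^ke^{-kx}\tilde h_k
\end{equation}
formally solves \eqref{eqh} for all $C$. The series $\tilde h_0=-ax^{-4}+\cdots$ is even.
\end{Proposition}

This is proved in \S\ref{normal}.

\medskip
\noindent{\bf Notations.} The Borel transform $\cB$ acts termwise by $\cB x^{-\alpha}=p^{\alpha-1}/\Gamma(\alpha)$, $\alpha>0$. We put $H_k=\cB\tilde h_k$, with the principal branch of $p^{1/2}$, and
\[
\cL_\phi Y(x)=\int_0^{\infty e^{i\phi}}e^{-px}Y(p)\,dp,\qquad |\arg x+\phi|<\tfrac\pi2 .
\]

\begin{Theorem}[cf.\ {\cite[Theorem 2]{CCH}}]\label{main}\

{\rm I.} Let $h$ be a solution of \eqref{eqh} that tends to $0$ as $x\to+\infty$ along $\RR^+$. Then $h$ continues analytically to all large $x$ with $|\arg x|\le\pi/2$, and there are unique constants $C_\pm$ for which {\rm(i)} and {\rm(ii)} hold.

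{\rm(i)} As $x\to+\infty$, $h\sim\tilde h_0$, and this expansion may be differentiated any number of times. On the rays $\arg x=\pm\pi/2$,
\begin{equation}\label{anti}
h(x)=C_\pm x^{-1/2}e^{-x}+O(x^{-1}).
\end{equation}

{\rm(ii)} There is an $R_h$ such that, for $|x|>R_h$, $0<\pm\arg x\le\pi/2$ and $\phi=-\arg x$,
\begin{equation}\label{rep}
h(x)=\cL_\phi H_0(x)+\sum_{k\ge1}C_\pm^ke^{-kx}\cL_\phi H_k(x).
\end{equation}
The series converges absolutely and uniformly in these regions.

{\rm(iii)} The series $H_0$ and $p^{1-k/2}H_k$, $k\ge1$, converge near $0$ and continue analytically to the plane cut along $(-\infty,-1]$ and $[1,\infty)$. There is one $R$ such that $\cL_\phi H_k(x)$ converges absolutely whenever $k\ge0$, $0<|\phi|<\pi$ and $\Re(xe^{i\phi})>R$. The integrals with $0<\mp\phi<\pi$ are restrictions of a function $h_k^\pm$ analytic in
\[
|x|>R,\qquad -\tfrac\pi2<\pm\arg x<\tfrac{3\pi}2 .
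\]
In each closed subsector $h_k^\pm\sim\tilde h_k$, and there are $A,R_0$ independent of $k$ such that
\begin{equation}\label{geom}
|h_k^\pm(x)|\le A^k|x|^{-k/2}\qquad(k\ge1,\ |x|>R_0).
\end{equation}

{\rm II.} Let $\sigma\in\{1,-1\}$, and let $h$ be a solution that tends to $0$ along $\arg x=\sigma\pi$. Then {\rm(ii)} holds for $0<\pm(\arg x-\sigma\pi)\le\pi/2$, with one constant on each side of the Stokes line $\arg x=\sigma\pi$, once $e^{-kx}$ is replaced by $e^{kx}$ and $H_k(p)$ by $-H_k(pe^{i\sigma\pi})$ for $k\ge1$.
\end{Theorem}

The proof occupies \S\S\ref{borel}--\ref{pfmain}.

\begin{Note}
In \cite{CCH}, $h$ is assumed small in an open half-plane, while one ray suffices here. Formula \eqref{anti} gives the relation $h\sim C_\pm x^{-1/2}e^{-x}$ stated there, and remains meaningful when $C_\pm=0$. The results of \cite{CCH} on the singularities of $H_k$, the positions of the poles and the value of the Stokes constant are separate from that theorem. They are neither used nor reproved here.
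\end{Note}

\subsection{The Stokes phenomenon and the tritronqu\'ee}

Two further facts from \cite{CCH} follow quickly from the proof; see \S\ref{pfstokes}.

\begin{Proposition}\label{stokes}
Let $h$ be as in Theorem \ref{main}\,{\rm I}.

{\rm(i)} The difference $C_--C_+$ does not depend on $h$.

{\rm(ii)} We have $C_+=0$ if and only if, for some $\eta>0$, $h$ is analytic for large $x$ and tends to $0$ uniformly in $0\le\arg x\le\pi/2+\eta$. In that case $h$ is the tritronqu\'ee $h_0^+$.
\end{Proposition}

\section{Proofs}

\subsection{Normal form and proof of Proposition \ref{formal}}\label{normal}

The Liouville substitution $h=x^{-1/2}w$ removes the first derivative from \eqref{eqh}:
\[
w''-w=\mathcal N(w):=ax^{-7/2}-\tfrac14x^{-2}w+\tfrac12x^{-1/2}w^2 .
\]
Put $w_k=x^{1/2}\tilde h_k$ and $P_k=(\frac{d}{dx}-k)^2-1$. Then \eqref{trans} is a formal solution exactly when
\begin{equation}\label{sys}
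P_0w_0=\mathcal N(w_0),\qquad P_kw_k=qw_k+r_k\quad(k\ge1),
\end{equation}
where
\[
q=\tilde h_0-\tfrac14x^{-2},\qquad r_k=\tfrac12x^{-1/2}\sum_{0<j<k}w_jw_{k-j}.
\]

Since $P_0x^{-\nu}=-x^{-\nu}+O(x^{-\nu-2})$, the first equation determines the coefficients of $w_0$ recursively, and $w_0=-ax^{-7/2}+\cdots$. Uniqueness and the symmetry $x\mapsto-x$ of \eqref{eqh} show that $\tilde h_0$ is even. Now $q=O(x^{-2})$, so
\[
(P_k-q)x^{-\nu}=(k^2-1)x^{-\nu}+2k\nu x^{-\nu-1}+O(x^{-\nu-2}).
\]
For $k=1$ the second term determines the coefficients of $w_1=1+O(x^{-1})$ recursively. For $k\ge2$ the first term does the same for $w_k\in x^{-(k-1)/2}\CC[[x^{-1}]]$. \qed

\subsection{Estimates in the Borel plane}\label{borel}

Fix $\delta\in(0,1)$, put $M=\delta^{-2}$, and consider the star-shaped domain
\[
\Omega=\{|p|<1-\delta\}\cup\{|\Im p|>\delta|p|\}.
\]
For $p\in\Omega$ and $j\in\ZZ$ we have $|p+j|\ge\delta\max(|p|,|j|)$. In the disk this is the triangle inequality. In the two sectors it holds because $|p+j|$ is at least $|\Im p|$ and at least $|j\sin\arg p|$. Taking $j=k-1$ and $j=k+1$ gives
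\begin{equation}\label{key}
\max(|p|,|k-1|)\le M\,|(p+k)^2-1|\qquad(p\in\Omega,\ k\ge0).
\end{equation}

For $\alpha,b>0$, let $\cS_\alpha$ consist of the series $f\in x^{-\alpha}\CC[[x^{-1}]]$ such that $p^{1-\alpha}\cB f$ converges near $0$, continues analytically to $\Omega$, and satisfies
\[
\|f\|_\alpha:=\Gamma(\alpha)\sup_{p\in\Omega}e^{-b|p|}\,|p^{1-\alpha}\cB f(p)|<\infty .
\]
This is a space of analytic functions with a weighted supremum norm, so it is complete. We have $\|x^{-\alpha}\|_\alpha=1$, and enlarging $b$ does not increase any norm.

In the Borel plane $P_k$ is multiplication by $(p+k)^2-1$. We define a right inverse $G_k$ by
\[
\cB(G_kf)=\frac{\cB f}{(p+k)^2-1}.
\]

\begin{Lemma}\label{norms}\

{\rm(a)} $\|fg\|_{\alpha+\beta}\le\|f\|_\alpha\|g\|_\beta$.

{\rm(b)} Let $n\ge1$ be an integer and let $f\in\cS_{\alpha+n}$ for some $b$. Then $f\in\cS_\alpha$ for every larger $b$, and $\|f\|_\alpha\to0$ as $b\to\infty$.

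{\rm(c)} $\|G_kf\|_\alpha\le\frac M\alpha\|f\|_{\alpha+1}$ for $k\ge0$, and $\|G_kf\|_\alpha\le\frac M{k-1}\|f\|_\alpha$ for $k\ge2$.
\end{Lemma}

\begin{proof}
Write $\cB f=p^{\alpha-1}\hat f$ and $\cB g=p^{\beta-1}\hat g$. Then
\[
p^{1-\alpha-\beta}\cB(fg)=\int_0^1s^{\alpha-1}(1-s)^{\beta-1}\hat f(sp)\,\hat g((1-s)p)\,ds .
\]
The right side is analytic in $\Omega$, and Euler's beta integral gives (a). Part (b) holds because $\sup_{t\ge0}t^ne^{-ct}$ is finite for $c>0$ and tends to $0$ as $c\to\infty$. Part (c) follows from \eqref{key} and $\Gamma(\alpha+1)=\alpha\Gamma(\alpha)$. Note that $p/((p+k)^2-1)$ is analytic in $\Omega$ even for $k=1$.
\end{proof}

\begin{Lemma}\label{est}
There are $b$ and $K$, depending only on $\delta$, such that $\tilde h_0\in\cS_1$ and $\|\tilde h_k\|_{k/2}\le K^k$ for all $k\ge1$.
\end{Lemma}

\begin{proof}
We solve \eqref{sys} in the spaces $\cS_\alpha$, using Lemma \ref{norms} throughout. By the uniqueness shown in \S\ref{normal}, the solutions found are the series $w_k$.

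\emph{The case $k=0$.} Let $\epsilon=1/(8M)$. Choose $b$ so that $\frac14\|x^{-2}\|_1\le\epsilon$ and $a\|x^{-7/2}\|_{3/2}\le\epsilon^2$. On the ball $\|w\|_{1/2}\le\epsilon$, the map $\mathcal N:\cS_{1/2}\to\cS_{3/2}$ is bounded by $3\epsilon^2$ and has Lipschitz constant at most $2\epsilon$. The norm of $G_0:\cS_{3/2}\to\cS_{1/2}$ is at most $2M=1/(4\epsilon)$. So $G_0\mathcal N$ is a contraction of the ball into itself, and $\|w_0\|_{1/2}\le\epsilon$.

It follows that $\|\tilde h_0\|_1\le\epsilon$ and $\|q\|_1\le2\epsilon$. Hence, for this and every larger $b$,
\begin{equation}\label{half}
\|G_k(qf)\|_\alpha\le\frac{2M\epsilon}{\alpha}\|f\|_\alpha\le\frac12\|f\|_\alpha\qquad(k\ge0,\ \alpha\ge\tfrac12).
\end{equation}

\emph{The case $k=1$.} Since $q\in\cS_1$ and $\cB q(0)=0$, we have $q\in\cS_2$, so $G_1q\in\cS_1$. By \eqref{half}, the equation $v=G_1(qv)+G_1q$ has a solution $v\in\cS_1$. As $P_11=0$, we get $w_1=1+v$. After one more increase of $b$, both $\tilde h_1=x^{-1/2}(1+v)$ and $r_2=\frac12x^{-1/2}(1+v)^2$ belong to $\cS_{1/2}$. From now on $b$ is fixed.

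\emph{The case $k\ge2$.} Suppose $r_k\in\cS_{(k-1)/2}$. By \eqref{half}, the equation $w_k=G_k(qw_k)+G_kr_k$ can be solved in that space, with
\[
N_k:=\|w_k\|_{(k-1)/2}\le\frac{2M}{k-1}\|r_k\|_{(k-1)/2}.
\]
In particular $N_2<\infty$. Put $N_1=\|\tilde h_1\|_{1/2}$, so that $\|\tilde h_j\|_{j/2}\le N_j$ for all $j\ge1$. If $k\ge3$, each of the $k-1$ terms of $2r_k$ can be written as $w_j\tilde h_{k-j}$ with $2\le j<k$. By induction, therefore, $r_k\in\cS_{(k-1)/2}$ and
\[
MN_k\le\max_{0<j<k}(MN_j)(MN_{k-j})\qquad(k\ge3).
\]
With $K=\max(MN_1,\sqrt{MN_2})$ this gives $N_k\le MN_k\le K^k$ for all $k\ge1$.
\end{proof}

\subsection{Summation of the transseries}\label{sum}

Since $\delta$ is arbitrary, Lemma \ref{est} continues the Borel transforms to the cut plane of Theorem \ref{main}\,I(iii). It also gives, for $|\sin\phi|>\delta$ and $\Re(xe^{i\phi})>b$,
\begin{equation}\label{lap}
|\cL_\phi H_k(x)|\le K^k\bigl(\Re(xe^{i\phi})-b\bigr)^{-k/2}\qquad(k\ge1).
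\end{equation}
We treat the sign $+$. For the sign $-$, reflect every sector in the real axis.

Let $\eta>0$ be small and take $\delta<\sin\eta$. By (F2) of \S\ref{facts}, the integrals with $\eta\le-\phi\le\pi-\eta$ define one function $h_k^+$, with $h_k^+\sim\tilde h_k$ in the sector
\[
-\tfrac\pi2+2\eta\le\arg x\le\tfrac{3\pi}2-2\eta .
\]
For each $x$ in this sector, one of these directions satisfies $\Re(xe^{i\phi})\ge|x|\sin\eta$. Thus \eqref{lap} implies \eqref{geom}, with $R_0=2b/\sin\eta$ and $A=K\sqrt{2/\sin\eta}$.

Now let $\Sigma=\{|x|>R_0,\ -\pi/4<\arg x<3\pi/4\}$, with the constants $A,R_0$ of this sector. The series
\[
U(x,\xi)=h_0^+(x)+\sum_{k\ge1}\xi^kx^{k/2}h_k^+(x)
\]
converges absolutely and uniformly for $x\in\Sigma$, $|\xi|\le1/(2A)$. In that region
\begin{equation}\label{U}
U(x,\xi)=h_0^+(x)+\xi\bigl(1+O(x^{-1})+O(\xi)\bigr),\qquad h_0^+(x)=O(x^{-4}).
\end{equation}
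We may therefore fix a small $\rho>0$, with $\rho<\min(\frac12,\frac1{2A})$, and then enlarge $R_0$ so that
\begin{equation}\label{near}
|U(x,\xi)-\xi|<\rho/2\qquad(x\in\Sigma,\ |\xi|\le\rho).
\end{equation}

By (F1), the functions $h_k^+$ satisfy the equations obtained by inserting \eqref{trans} into \eqref{eqh} and collecting powers of $Ce^{-x}$. An absolutely and uniformly convergent series of analytic functions can be squared and differentiated termwise. So, for every $C\in\CC$,
\[
u_C(x):=U(x,Cx^{-1/2}e^{-x})=h_0^+(x)+\sum_{k\ge1}C^ke^{-kx}h_k^+(x)
\]
solves \eqref{eqh} near every $x\in\Sigma$ at which $|Cx^{-1/2}e^{-x}|\le\rho$.

\subsection{Identification of the small solutions}\label{ident}

\begin{Lemma}\label{all}
Let $h$ solve \eqref{eqh} and tend to $0$ along $\RR^+$. Then $h=u_C$ for large real $x$, for exactly one $C$, namely
\begin{equation}\label{C}
C=\lim_{x\to+\infty}x^{1/2}e^x\bigl(h(x)-h_0^+(x)\bigr).
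\end{equation}
\end{Lemma}

\begin{proof}
Choose $x_0>R_0$ such that $|h|<\rho/2$ on $[x_0,\infty)$. On the circle $|\xi|=\rho$, \eqref{near} gives
\[
|U(x_0,\xi)-h(x_0)-\xi|<|\xi| .
\]
By Rouch\'e's theorem, $U(x_0,\xi_0)=h(x_0)$ for some $|\xi_0|<\rho$. Put $C=\xi_0x_0^{1/2}e^{x_0}$. Since $x^{-1/2}e^{-x}$ decreases, $u_C$ is a solution on all of $[x_0,\infty)$. It satisfies $|u_C|<3\rho/2$ there and tends to $0$.

The difference $d=h-u_C$ vanishes at $x_0$, tends to $0$, and solves
\[
d''+\frac{d'}x=\Bigl(1+\frac{h+u_C}2\Bigr)d .
\]
Since $|h+u_C|<2\rho<1$, the function $m=|d|^2$ satisfies
\[
m''+\frac{m'}x=2|d'|^2+\bigl(2+\Re(h+u_C)\bigr)m\ge m .
\]
If $m\not\equiv0$, it has a positive maximum in $(x_0,\infty)$. At that point $m'=0$ and $m''\le0$, a contradiction. Hence $h=u_C$, and \eqref{C} follows from \eqref{U}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

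\subsubsection{The series and the asymptotics}\label{series}

Let $C_+$ be given by Lemma \ref{all}, and $C_-$ by its reflected version. For $\Re x\ge0$ we have $|C_\pm x^{-1/2}e^{-x}|\le|C_\pm||x|^{-1/2}$, which is less than $\rho$ for large $|x|$. So for some $R_h$ the analytic continuation of $h$ is given by the absolutely and uniformly convergent series
\begin{equation}\label{rep2}
h=h_0^\pm+\sum_{k\ge1}C_\pm^ke^{-kx}h_k^\pm,\qquad |x|>R_h,\quad -\tfrac\pi4<\pm\arg x\le\tfrac\pi2 .
\end{equation}

By \eqref{U}, $h-h_0^+$ is exponentially small for $|\arg x|<\pi/4$. Thus $h\sim\tilde h_0$ in this sector, and Cauchy's estimates allow termwise differentiation along $\RR^+$. On the rays $\arg x=\pm\pi/2$ we have $\xi=O(x^{-1/2})$, so \eqref{U} and its reflected version give \eqref{anti}. This proves I(i).

\subsubsection{One radius for all directions}\label{uniform}

So far $\cL_\phi H_k(x)$ is known to converge for $\Re(xe^{i\phi})>b$, where $b$ may grow as $\sin\phi\to0$. We now remove this dependence.

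The solutions $h_0^+(x)$ and $h_0^+(xe^{i\pi})$ both tend to $0$ along $\RR^+$, so \S\ref{series} applies to them. Hence, for some $R$, the function $h_0^+$ continues analytically from $0\le\arg x\le\pi$ to the simply connected domain
\[
D=\{|x|>R/2,\ -\tfrac\pi2<\arg x<\tfrac{3\pi}2\}.
\]
For $k\ge1$, the function $x^{1/2}h_k^+$ solves the \emph{linear} equation in \eqref{sys}, with $q$ and $r_k$ formed from $h_0^+,\dots,h_{k-1}^+$. By induction, every $h_k^+$ continues to the same domain $D$.

Fix $k\ge0$ and $\phi\in(-\pi,0)$, and let $\arg p=\phi$. By (F3),
\[
H_k(p)=\frac1{2\pi i}\int e^{px}h_k^+(x)\,dx
\]
along a line $\Re(xe^{i\phi})=c$ with $c$ large. For small $\eta>0$, $h_k^+$ tends to $0$ uniformly in the sector $|\arg x+\phi|\le\pi/2+\eta$. By Cauchy's theorem and Jordan's lemma, we may replace the line by the boundary of the part of this sector where $|x|\ge R$.

On the new contour $h_k^+$ is bounded. Also $|e^{px}|\le e^{R|p|}$ on its arc, and $|e^{px}|=e^{-|p||x|\sin\eta}$ on its two rays. Therefore
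\[
H_k(p)=O(e^{R|p|})\qquad(p\to\infty,\ \arg p=\phi).
\]
The implied constant depends on $k$ and $\phi$, but $R$ does not. So $\cL_\phi H_k$ converges absolutely for $\Re(xe^{i\phi})>R$, and it equals $h_k^+$ there by the identity theorem.

The same argument applies to $h_k^-$. Together with \S\ref{sum}, this proves I(iii). If we take $R_h\ge R$, then \eqref{rep2} becomes \eqref{rep}, which proves I(ii).

\subsubsection{Part II}

Apply Part I to the solution $x\mapsto h(xe^{i\sigma\pi})$, and evaluate the result at $xe^{-i\sigma\pi}$. The factors $e^{-kx}$ become $e^{kx}$. Rotating the variable of integration by $e^{i\sigma\pi}$ gives
\[
(\cL_{\phi+\sigma\pi}H_k)(xe^{-i\sigma\pi})=\cL_\phi\bigl[-H_k(\,\cdot\,e^{i\sigma\pi})\bigr](x).
\]
The term $k=0$ keeps its form, because $\tilde h_0$ is even and so $H_0$ is odd. \qed

\subsection{Proof of Proposition \ref{stokes}}\label{pfstokes}

(i) By \eqref{C} and its reflected version,
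\[
C_--C_+=\lim_{x\to+\infty}x^{1/2}e^x(h_0^+-h_0^-),
\]
and the right side does not involve $h$.

(ii) If $C_+=0$, then $h=h_0^+$, which tends to $0$ in every closed subsector of $-\pi/2<\arg x<3\pi/2$. Suppose $C_+\ne0$ and let $t$ be large. Along the line $x=it-s$, $s\ge0$, the quantity $|C_+x^{-1/2}e^{-x}|$ starts below $\rho$ and first reaches $\rho$ at some $s<\ln t$. Up to that point the continuation of $h$ is $u_{C_+}$, and at that point $|h|>\rho/2$ by \eqref{near}. The arguments of these points tend to $\pi/2$ as $t\to\infty$. So $h$ cannot tend to $0$ uniformly in any sector $0\le\arg x\le\pi/2+\eta$. \qed

\section{Appendix}

\subsection{Classical properties of the Borel and Laplace transforms}\label{facts}

The following facts are standard; see \cite{book}. Let $f,g$ belong to spaces $\cS_\alpha,\cS_\beta$ of \S\ref{borel}, and let $|\sin\phi|>\delta$.

\begin{enumerate}
\item[(F1)] We have $\cB(f')=-p\,\cB f$ and $\cB(fg)(p)=\int_0^p\cB f(s)\,\cB g(p-s)\,ds$. For $\Re(xe^{i\phi})>b$, the linear map $\cL_\phi\cB$ preserves products and derivatives, and it sends $x^{-\alpha}$ to itself.

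\item[(F2)] (Rotation of the ray and Watson's lemma.) Suppose $|\sin\phi|>\delta$ on $[\phi_1,\phi_2]$. The functions $\cL_\phi\cB f$, $\phi\in[\phi_1,\phi_2]$, agree on the overlaps of their half-planes $\Re(xe^{i\phi})>b$. The function they define is asymptotic to $f$ in every closed subsector of $-\phi_2-\frac\pi2<\arg x<-\phi_1+\frac\pi2$.

\item[(F3)] (Inversion.) For $\arg p=\phi$ and $c>b$,
\[
\cB f(p)=\lim_{T\to\infty}\frac1{2\pi i}\int_{(c-iT)e^{-i\phi}}^{(c+iT)e^{-i\phi}}e^{px}\,\cL_\phi\cB f(x)\,dx .
\]
\end{enumerate}

\subsection{Further references}\label{refs}

Summation of transseries goes back to \'Ecalle \cite{Ecalle}. Summability of power series solutions of nonlinear systems was proved in general by Braaksma \cite{Braaksma}. Besides \cite{imrn,duke}, the closest work is Delabaere's monograph \cite{Delabaere}, which treats the summability and resurgence of the formal solutions of \PI\ directly. Bittmann \cite{Bittmann} approaches the Painlev\'e equations through sectorial normal forms of vector fields. General summable normal forms and transseries are constructed in \cite{BDM,DMK,Ouchi}. These works have wider aims than Theorem \ref{main}. The recent paper \cite{ALM} concerns Borel summation of the formal solutions without free parameters.

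Several ingredients above are borrowed. Contractions in exponentially weighted convolution norms, and the successive treatment of $H_0,H_1,H_2,\dots$, are as in \cite{imrn}. Majorants of the form $|p|^{\alpha-1}e^{b|p|}/\Gamma(\alpha)$ are a standard tool of summability theory. The variable $\xi$, and the use of a fixed disk in $\xi$, come from \cite{invent}. Uniqueness for boundary value problems by the maximum principle is classical, and Dirichlet problems for real solutions of \PI\ are studied in \cite{JK}.

The contribution here is the shorter route through these tools. It consists of reducing all the Borel estimates to \eqref{key}, matching at a finite point in Lemma \ref{all}, and recovering uniformity from the $x$-plane in \S\ref{uniform}.

\begin{thebibliography}{99}

\bibitem{ALM} M. Alameddine, S. Laub and O. Marchal, \emph{Borel summation, exact WKB and the direct monodromy problem for the six Painlev\'e equations}, arXiv:2612.07304.

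\bibitem{Bittmann} A. Bittmann, \emph{Doubly-resonant saddle-nodes in $(\CC^3,0)$ and the fixed singularity at infinity in Painlev\'e equations: analytic classification}, Ann. Inst. Fourier 68 (2018), 1715--1830.

\bibitem{BDM} P. Bonckaert and P. De Maesschalck, \emph{Gevrey normal forms of vector fields with one zero eigenvalue}, J. Math. Anal. Appl. 344 (2008), 301--321.

\bibitem{Boutroux} P. Boutroux, \emph{Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 30 (1913), 255--375.

\bibitem{Braaksma} B. L. J. Braaksma, \emph{Multisummability of formal power series solutions of nonlinear meromorphic differential equations}, Ann. Inst. Fourier 42 (1992), 517--540.

\bibitem{imrn} O. Costin, \emph{Exponential asymptotics, transseries, and generalized Borel summation for analytic, nonlinear, rank-one systems of ordinary differential equations}, Internat. Math. Res. Notices 1995, no. 8; arXiv:math/0608414.

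\bibitem{duke} O. Costin, \emph{On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations}, Duke Math. J. 93 (1998), 289--344.

\bibitem{book} O. Costin, \emph{Asymptotics and Borel Summability}, Chapman \& Hall/CRC, 2009.

\bibitem{invent} O. Costin and R. D. Costin, \emph{On the formation of singularities of solutions of nonlinear differential systems in antistokes directions}, Invent. Math. 145 (2001), 425--485.

\bibitem{CCH} O. Costin, R. D. Costin and M. Huang, \emph{Tronqu\'ee solutions of the Painlev\'e equation \PI}, arXiv:1310.5330.

\bibitem{Delabaere} E. Delabaere, \emph{Divergent Series, Summability and Resurgence III: Resurgent Methods and the First Painlev\'e Equation}, Lecture Notes in Math. 2155, Springer, 2016.

\bibitem{DMK} P. De Maesschalck and K. U. Kristiansen, \emph{On $k$-summable normal forms of vector fields with one zero eigenvalue}, arXiv:2410.20854.

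\bibitem{Ecalle} J. \'Ecalle, \emph{Les fonctions r\'esurgentes I--III}, Publ. Math. Orsay, 1981--1985.

\bibitem{JK} N. Joshi and A. V. Kitaev, \emph{The Dirichlet boundary value problem for real solutions of the first Painlev\'e equation on segments on non-positive semi-axis}, arXiv:math/0407432.

\bibitem{Ouchi} S. \=Ouchi, \emph{Construction of solutions of nonlinear irregular singular differential equations by Borel summable functions}, J. Math. Soc. Japan 77 (2025), 229--254.

\end{thebibliography}

\end{document}
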